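\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,noend]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\E}{\mathbf{E}}
\newcommand{\GMM}{\mathsf{GMM}}
\newcommand{\VO}{\mathsf{VO}}
\newcommand{\EO}{\mathsf{EO}}
\newcommand{\true}{\ensuremath{\mathsf{TRUE}}}
\newcommand{\false}{\ensuremath{\mathsf{FALSE}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}

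\title{A Short and Exact Analysis of the Average Query-Complexity\\
of Randomized Greedy Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the recursive oracle that decides whether a vertex is matched by
the randomized greedy maximal matching algorithm. Behnezhad [FOCS'21] proved
that, in an $n$-vertex graph of average degree $\bar d$, this oracle makes
$O(\bar d\log n)$ recursive calls in expectation when started at a random
vertex. That theorem is the core of his near-optimal sublinear-time estimators
for matching and vertex cover.

We give a short proof of a sharper statement: the expected number of calls is
at most $\bar d$, and it is exactly $\bar d$ if answers are not cached. The
proof is a single injection, which exchanges the ranks of two adjacent edges,
followed by a telescoping sum. It uses no earlier result. In particular, it
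does not need the bound on the parallel depth of random greedy on which the
original proof rests.
\end{abstract}

\section{Introduction}\label{sec:intro}

Any maximal matching gives a 2-approximation to the size of both the maximum
matching and the minimum vertex cover. To estimate these quantities in
sublinear time, it is thus enough to estimate the size of a maximal matching.
The graph is usually accessed in one of two ways:
\begin{itemize}
\item \textbf{Adjacency lists:} a query returns the degree of a given vertex,
or its $i$-th neighbor.
\item \textbf{Adjacency matrix:} a query tells whether a given pair of
vertices is an edge.
\end{itemize}

A standard choice is the \emph{randomized greedy maximal matching} (RGMM),
which scans the edges in a uniformly random order and keeps each edge whose
endpoints are both still unmatched. Nguyen and Onak~\cite{NO08} showed how to
simulate it locally by recursing on earlier edges. Following Parnas and
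Ron~\cite{PR07}, one runs this local oracle from a few random vertices and
counts how many are matched. The cost is governed by the \emph{average
query-complexity} of RGMM, which is the expected number of recursive calls made
from a random vertex.

The main theorem of Behnezhad~\cite[Theorems 1.1 and 3.5]{Beh21} bounds this
quantity by $O(\bar d\log n)$, where $n$ is the number of vertices and
$\bar d$ is the average degree. We give a much shorter proof, for the same
oracle, which also removes the logarithm and the hidden constant.

\begin{theorem}[Stated formally as Theorem~\ref{thm:main}]\label{thm:intro}
In every graph, the average query-complexity of RGMM is at most the average
degree $\bar d$.
\end{theorem}

The bound is exact. Without caching, equality holds in every simple graph
(Section~\ref{sec:exact}).

\subsection{Applications}

For completeness, Section~\ref{sec:algorithms} derives the three estimators
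of~\cite{Beh21} by the usual sampling argument. Below, $\Delta$ is the maximum
degree and $\tO(\cdot)$ suppresses factors polynomial in $\log n$.

\begin{corollary}\label{cor:apps}
Let $0<\eps\le 1$. With probability $1-1/\mathrm{poly}(n)$, the sizes of the
maximum matching and of the minimum vertex cover can be given
\begin{enumerate}
\item a $(2+\eps)$-approximation in $O(n)+\tO(\Delta/\eps^2)$ time from
adjacency lists;
\item a $(2,\eps n)$-approximation in $\tO((\bar d+1)/\eps^2)$ time from
adjacency lists;
\item a $(2,\eps n)$-approximation in $\tO(n/\eps^2)$ time from the adjacency
matrix.
\end{enumerate}
\end{corollary}

The first two items are Theorems 1.2 and 1.3 of~\cite{Beh21}. The third is
Theorem 1.4 there, with $\eps^{-2}$ in place of $\eps^{-3}$. Our injection
counts matrix queries directly, so the auxiliary graph used in~\cite{Beh21} is
not needed.

\subsection{Our Techniques \& Earlier Analyses}\label{sec:techniques}

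Yoshida, Yamamoto, and Ito~\cite{YYI09} introduced the approach that we, like
our predecessors, follow. One starts the oracle from everywhere and counts the
calls that arrive at one fixed place. They did this for the greedy maximal
independent set (MIS), by modifying the permutation along a chain of calls.
Applied to the line graph, their result bounds the total number of calls by the
number of pairs of adjacent edges, which gives $O(\bar d\Delta)$ per vertex.
Onak, Ron, Rosen, and Rubinfeld~\cite{ORRR12} claimed a better bound, but Chen,
Kannan, and Khanna~\cite{CKK20} found a gap in that analysis.

Behnezhad~\cite{Beh21} shows that each edge receives $O(\log n)$ calls in
expectation. He charges each chain of nested calls, or \emph{query path}, to
the permutation obtained by rotating the ranks along it. The proof then has
four parts:
\begin{enumerate}
\item a case analysis shows that paths charged to the same permutation have
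different lengths;
\item a second case analysis bounds path length in terms of the parallel depth
of RGMM~\cite{BFS12};
\item the theorem of Fischer and Noever~\cite{FN20} bounds that depth by
$O(\log n)$ with high probability;
\item caching limits the contribution of the remaining permutations.
\end{enumerate}
This argument has since been extended to multigraphs~\cite{MRTV24}. The most
recent version that we know of~\cite[Section 4.2]{MRTV26b} still goes through
the parallel depth and still loses the logarithm.

Dalirrooyfard, Makarychev, and Mitrovi\'c~\cite{DMM24,DMM26} found a simpler
proof of the MIS bound of~\cite{YYI09}. They reveal the permutation one element
at a time and build a supermartingale from the query paths and the
\emph{dangerous} paths, which are those that may yet become query paths. Their
theorem matches that of~\cite{YYI09}, so on the line graph it again counts
pairs of adjacent edges.

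We borrow from~\cite{DMM24,DMM26} the idea of counting paths that are almost
query paths, and from~\cite{YYI09,Beh21} the idea of moving ranks along a path.
Our \emph{candidates} are a static counterpart of dangerous paths, defined from
the finished permutation. The new observation is that exchanging the ranks of
the first two edges of a candidate puts its first edge \emph{into the
matching}. The rest of the path is then a shorter candidate that fails to be a
query path, and the matching remembers which edge was dropped. Writing $c_k$
and $q_k$ for the expected numbers of candidates and query paths of length $k$
that end in a given directed edge, we get
\[
q_k\le c_k-c_{k+1},\qquad\text{and hence}\qquad \sum_k q_k\le c_1=1 .
\]
This replaces all four parts above.

Repeating our exchange along a whole query path produces the rotation
of~\cite{Beh21}. The overview in that paper remarks that a permutation may be
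charged $\Omega(n)$ times. Our argument shows that, for a fixed directed edge,
each permutation is in fact charged at most once.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a simple graph with $n$ vertices and $m$ edges, so that
$\bar d=2m/n$. Let $\Pi$ be the set of bijections $\pi\colon E\to\{1,\dots,m\}$.
We call $\pi(e)$ the \emph{rank} of $e$. The matching $\GMM(G,\pi)$ is built by
taking the edges in increasing rank and keeping each one that is disjoint from
those already kept.

A vertex is \emph{free at time $t$} under $\pi$ if it lies on no edge of
$\GMM(G,\pi)$ of rank less than $t$. Three facts are immediate from the
definitions.
\begin{itemize}
\item[(F1)] An edge $e$ is in $\GMM(G,\pi)$ iff both its endpoints are free at
time $\pi(e)$.
\item[(F2)] A vertex that is free at time $t$ is free at all earlier times.
\item[(F3)] If two permutations have the same edges at ranks $1,\dots,t-1$,
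then they have the same free vertices at every time up to and including $t$.
\end{itemize}

\section{The Average Query-Complexity of RGMM}\label{sec:query}

We use the two oracles of~\cite{Beh21}.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\caption{The vertex oracle $\VO(v,\pi)$.}
\For{each edge $f=\{v,w\}$, in increasing rank}{
  \lIf{$\EO(f,w,\pi)=\true$}{\Return \true}
}
\Return \false
\end{algorithm}

\smallskip
\begin{algorithm}[H]
\DontPrintSemicolon
\caption{The edge oracle $\EO(e,u,\pi)$, for an endpoint $u$ of $e$.}
\For{each edge $f=\{u,w\}$ with $\pi(f)<\pi(e)$, in increasing rank}{
  \lIf{$\EO(f,w,\pi)=\true$}{\Return \false}
}
\Return \true
\end{algorithm}
\medskip

\begin{remark}
In~\cite{Beh21} the edge oracle also caches its answers. Caching changes no
answer and only prunes the recursion tree, so our upper bound holds for that
version too.
\end{remark}

\begin{observation}\label{obs:oracle}
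$\EO(e,u,\pi)$ returns \true{} iff $u$ is free at time $\pi(e)$, and
$\VO(u,\pi)$ returns \true{} iff $u$ is matched. In both oracles, the loop at
$u$ makes the call for an edge $f$ in its range iff $u$ is free at time
$\pi(f)$.
\end{observation}
\begin{proof}
Use induction on $\pi(e)$, treating the vertex oracle last. As long as $u$ is
free at time $\pi(f)$, the induction hypothesis and (F1) show that the call for
$f$ returns \true{} iff $f\in\GMM(G,\pi)$. So the loop stops at the matching
edge of $u$ if there is one in its range, and otherwise runs to the end. All
the claims follow.
\end{proof}

Let $T(v,\pi)$ be the number of calls to the edge oracle made while evaluating
$\VO(v,\pi)$, counted with repetitions. We prove the following.

\begin{theorem}\label{thm:main}
If $v\in V$ and $\pi\in\Pi$ are uniform and independent, then
$\E[T(v,\pi)]\le\bar d$.
\end{theorem}

\paragraph{Query paths:}
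For a walk $(v_0,\dots,v_k)$ in $G$ of length $k\ge1$, write
$e_i=\{v_{i-1},v_i\}$. The walk is a \emph{query path} for $\pi$ if
\[
\pi(e_1)>\dots>\pi(e_k)
\qquad\text{and}\qquad
v_{i-1}\text{ is free at time }\pi(e_i)\text{ for each }i=1,\dots,k.
\]
By Observation~\ref{obs:oracle}, this says exactly that
$\VO(v_0,\pi),\EO(e_1,v_1,\pi),\dots,\EO(e_k,v_k,\pi)$ is a chain of nested
calls. Hence $T(v,\pi)$ is the number of query paths that start at $v$. For a
directed edge $\vec e=(a,b)$, let $Q(\vec e,\pi)$ be the number of query paths
that end in $\vec e$, meaning that $(v_{k-1},v_k)=(a,b)$.

\begin{lemma}\label{lem:edge}
Every directed edge $\vec e$ satisfies $\E_\pi[Q(\vec e,\pi)]\le1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} via Lemma~\ref{lem:edge}]
Counting the query paths by their start and by their end gives
$\sum_v T(v,\pi)=\sum_{\vec e}Q(\vec e,\pi)$. There are $2m$ directed edges, so
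$\E_{v,\pi}[T(v,\pi)]\le 2m/n=\bar d$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:edge}}\label{sec:swap}

We relax one condition in the definition of a query path. The first vertex now
has to stay free only until time $\pi(e_2)$, rather than until $\pi(e_1)$.

\begin{definition}
Every walk of length $1$ is a \emph{candidate} for $\pi$. A walk
$(v_0,\dots,v_k)$ with $k\ge2$ is a \emph{candidate} for $\pi$ if
\[
(v_1,\dots,v_k)\text{ is a query path},\qquad
\pi(e_1)>\pi(e_2),\qquad
v_0\text{ is free at time }\pi(e_2).
\]
\end{definition}

Fix $\vec e$. Let $\cC_k$ be the set of pairs $(\pi,P)$ in which $P$ is a
candidate for $\pi$ that has length $k$ and ends in $\vec e$. Define $\cQ_k$ in
the same way with query paths. By (F2), $\cQ_k\subseteq\cC_k$.

\begin{claim}\label{cl:swap}
For every $k\ge1$ there is an injection from $\cC_{k+1}$ to
$\cC_k\setminus\cQ_k$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:edge} via Claim~\ref{cl:swap}]
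The only walk of length $1$ that ends in $\vec e$ is $\vec e$ itself, so
$|\cC_1|=m!$. A query path has distinct edges, so its length is at most $m$.
Therefore
\[
\sum_{\pi\in\Pi}Q(\vec e,\pi)=\sum_{k=1}^m|\cQ_k|
\le\sum_{k=1}^m\bigl(|\cC_k|-|\cC_{k+1}|\bigr)\le|\cC_1|=m!.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:swap}]
Take $(\pi,(v_0,\dots,v_{k+1}))\in\cC_{k+1}$. Map it to $(\sigma,P)$, where
\[
P=(v_1,\dots,v_{k+1})
\qquad\text{and}\qquad
\sigma\text{ is }\pi\text{ with the ranks of }e_1\text{ and }e_2
\text{ exchanged}.
\]
Put $t=\pi(e_2)=\sigma(e_1)$, and note that $\sigma(e_2)=\pi(e_1)>t$. No rank
below $t$ has changed, so by (F3) the two permutations have the same free
vertices up to time $t$. Under $\pi$, both $v_0$ and $v_1$ are free at time
$t$: the former because the walk is a candidate, the latter because $P$ is a
query path. Thus both are free at time $t$ under $\sigma$ too.

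\smallskip\noindent
\emph{$P$ is a candidate for $\sigma$.} This is automatic if $k=1$. Otherwise,
$(v_2,\dots,v_{k+1})$ is a query path for $\pi$ whose ranks are all below $t$,
so it is also one for $\sigma$. Moreover $\sigma(e_2)>t>\sigma(e_3)$, and $v_1$
is free at time $\sigma(e_3)$ by (F2).

\smallskip\noindent
\emph{$P$ is not a query path for $\sigma$.} Both endpoints of $e_1$ are free
at time $t=\sigma(e_1)$, so $e_1\in\GMM(G,\sigma)$ by (F1). Hence $v_1$ is not
free at the later time $\sigma(e_2)$.

\smallskip\noindent
\emph{The map is injective.} Given $(\sigma,P)$, we recover $e_1$ as the edge
of $\GMM(G,\sigma)$ that covers $v_1$. This gives $v_0$, and undoing the
exchange gives $\pi$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The argument applies
unchanged to graphs with parallel edges, if walks are specified by their edges.

\subsection{The Bound Is Exact}\label{sec:exact}

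\begin{proposition}
In a simple graph and without caching, $\E_\pi[Q(\vec e,\pi)]=1$ for every
$\vec e$, and so $\E_{v,\pi}[T(v,\pi)]=\bar d$.
\end{proposition}
\begin{proof}
Since $\cC_{m+1}$ is empty, it suffices to show that the map of
Claim~\ref{cl:swap} is onto. Let $(\sigma,P)\in\cC_k\setminus\cQ_k$, where
$P=(v_1,\dots,v_{k+1})$ has edges $e_2,\dots,e_{k+1}$. The only way for a
candidate not to be a query path is that $v_1$ is covered by an edge
$e_1=\{v_0,v_1\}$ of $\GMM(G,\sigma)$ of rank $t<\sigma(e_2)$. If $k\ge2$, then
$t\ge\sigma(e_3)$ because $v_1$ is free at time $\sigma(e_3)$. This inequality
is strict, since in a simple graph $e_3$ does not contain $v_1$.

Let $\pi$ be $\sigma$ with the ranks of $e_1$ and $e_2$ exchanged. By (F1) and
(F3), both $v_0$ and $v_1$ are free at time $t=\pi(e_2)$ under $\pi$, and
nothing below rank $t$ has changed. So $P$ is a query path for $\pi$. As
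$\pi(e_1)>t$, the pair $(\pi,(v_0,\dots,v_{k+1}))$ lies in $\cC_{k+1}$, and it
maps to $(\sigma,P)$.
\end{proof}

For example, on a path with three edges, the six permutations give
$\sum_v T(v,\pi)=4,4,6,6,8,8$. The mean is $6=2m$.

\section{The Resulting Algorithms}\label{sec:algorithms}

This section proves Corollary~\ref{cor:apps}. Apart from
Lemma~\ref{lem:matrix}, it follows \cite{PR07,ORRR12,Beh21} and contains no new
ideas.

Write $\mu$ and $\nu$ for the sizes of the maximum matching and the minimum
vertex cover. Estimates $\widetilde\mu,\widetilde\nu$ form an
$(\alpha,\eps n)$-approximation if
$\mu/\alpha-\eps n\le\widetilde\mu\le\mu$ and
$\nu\le\widetilde\nu\le\alpha\nu+\eps n$. An $\alpha$-approximation is one with
no additive term. We charge unit time for arithmetic on reals and for drawing a
random real. We also use the Chernoff bound
\[
\Pr\bigl[|X-\E X|\ge\lambda\bigr]\le2\exp\bigl(-\lambda^2/(2\E X+\lambda)\bigr)
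\]
for a sum $X$ of independent $0/1$ variables.

The permutation must be generated lazily. A \emph{request} $(u,i)$, for
$i\le\deg(u)$, asks for the $i$-th lowest-ranked edge at $u$. It is made only
after the requests $(u,1),\dots,(u,i-1)$. The next lemma is essentially due to
Onak et al.~\cite[Section 4]{ORRR12}, and we prove it in
Appendix~\ref{apx:lazy}.

\begin{lemma}\label{lem:lazy}
Given the adjacency lists of a simple graph on at most $n$ vertices, an
adaptive sequence of $s$ requests can be answered according to a uniformly
random edge order in expected time $\tO(\E[s]+1)$.
\end{lemma}

A \emph{trial} runs $\VO$ from a random vertex with a fresh random order. Each
loop makes one request per call, plus at most one to detect the end of its
range. A trial thus makes at most $2T(v,\pi)+1$ requests. By
Theorem~\ref{thm:main}, it takes $\tO(\bar d+1)$ expected time from adjacency
lists.

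For the adjacency matrix, we rank all $\binom n2$ vertex pairs at random, which
induces a uniform order on $E$. Each loop now runs over the pairs that contain
its vertex, queries the matrix for each, and skips the non-edges. For MIS, a
bound analogous to the next one appears in~\cite{MRTV26a}.

\begin{lemma}\label{lem:matrix}
A trial makes at most $n-1$ matrix queries in expectation.
\end{lemma}
\begin{proof}
As in Observation~\ref{obs:oracle}, the loop at $u$ queries a pair in its range
iff $u$ is free at the time given by that pair's rank. So the matrix queries
correspond to query paths whose \emph{last} step is allowed to be a non-edge.
The proof of Claim~\ref{cl:swap} applies (F1) only to $e_1$, which is not the
last step. Hence Section~\ref{sec:swap}, with $\binom n2$ in place of $m$,
proves Lemma~\ref{lem:edge} for each of the $n(n-1)$ ordered pairs. Summing
over these pairs and dividing by $n$ gives the bound.
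\end{proof}

Applying Lemma~\ref{lem:lazy} to the complete graph, whose adjacency lists are
known, we can run such a trial in $\tO(n)$ expected time.

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
Let $g=\E_\pi|\GMM(G,\pi)|$. By maximality, $\mu/2\le g\le\mu$ and
$\nu\le2g\le2\nu$. A trial returns \true{} with probability $2g/n$. Let
$\hat g$ be $n/2$ times the fraction of trials that return \true.

For items 2 and 3, run $O(\eps^{-2}\log n)$ trials. Then
$|\hat g-g|\le\eps n/4$ with high probability. We output
$\widetilde\mu=\hat g-\eps n/4$ and $\widetilde\nu=2\hat g+\eps n/2$.

For item 1, first read all degrees in $O(n)$ time and discard the isolated
vertices, answering $0$ if none remain. Suppose $n'$ vertices remain, with
average degree $d'\ge1$, and use $n'$ in place of $n$ in the definition of
$\hat g$. An edge meets fewer than $2\Delta$ edges, counting itself, so
$g\ge m/(2\Delta)$. A trial therefore returns \true{} with probability
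$2g/n'\ge d'/(2\Delta)$. Thus $O(\Delta\log n/(d'\eps^2))$ trials give
$|\hat g-g|\le\eps g/8$ with high probability, and they take
$\tO(\Delta/\eps^2)$ expected time in total. We output
$\widetilde\mu=\hat g/(1+\eps/8)$ and $\widetilde\nu=2\hat g/(1-\eps/8)$.

In each case the expected time is as claimed. Now interleave $\Theta(\log n)$
independent copies and keep the first to finish. With high probability, some
copy finishes within twice its expected time (by Markov's inequality), and all
copies are accurate (by a union bound).
\end{proof}

\appendix
\section{Generating the Order Lazily}\label{apx:lazy}

We prove Lemma~\ref{lem:lazy} by the doubling method of~\cite{ORRR12}, which is
also used in~\cite[Appendix A]{Beh21}. Section~\ref{sec:query} does not depend
on this appendix.

Let $J=\lceil\log_2 n\rceil$ and $p_j=2^{j-J}$ for $0\le j\le J$. Give each
edge a uniform tag in $[0,1]$ and $J+1$ coins, all independent, where coin $j$
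shows heads with probability $p_j$. The \emph{level} of an edge is the index of
its first head, which exists since $p_J=1$. Order the edges by level and then
by tag. These keys are i.i.d.\ and almost surely distinct, so the order is
uniform.

Each vertex $u$ \emph{opens} levels $0,1,2,\dots$ in turn, as needed. To open
level $j$, it selects each position of its adjacency list independently with
probability $p_j$. By drawing geometric gaps, this takes time proportional to
one plus the number of positions selected. For each neighbor $w$ that has not
yet opened level $j$, coin $j$ of $\{u,w\}$ is heads iff the position of $w$
was selected. For the other neighbors, that coin is already settled. Thus each
coin is tossed at most once, with the correct bias, and the coins of an edge
are tossed in order of index.

When an edge gets its first head, we draw its tag and insert it into search
trees at both endpoints. Once $u$ has opened level $j$, it therefore knows all
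its edges of level at most $j$. To answer $(u,i)$, vertex $u$ opens levels
until the opened ones contain at least $i$ of its edges, and then returns the
$i$-th edge in its tree.

By the Chernoff bound and a union bound, with probability at least $1-n^{-2}$
the following hold for all $u$ and $j$:
\begin{itemize}
\item opening level $j$ at $u$ selects $O(p_j\deg(u)+\log n)$ positions;
\item if $j\ge1$, at least $p_j\deg(u)/4-O(\log n)$ edges of $u$ have level
below $j$.
\end{itemize}
The second item holds because each edge has level below $j$ with probability at
least $p_j/2$.

A request $(u,i)$ opens a level $j\ge1$ only if fewer than $i$ edges of $u$
have level below $j$. Also $p_0\deg(u)\le1$. On the event above, each opening
caused by $(u,i)$ therefore costs $\tO(i)$. A vertex opens at most $J+1$
levels, and $i$ is at most the number of requests made at $u$, so the total
time is $\tO(s+1)$. Outside this event, all openings together cost $\tO(n^2)$,
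which adds only $\tO(1)$ to the expectation. \qed

\end{document}
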